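# Completeness of the general rogue wave solutions to the fully discrete nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove converses to Ohta and Feng's construction of rogue waves for the fully discrete nonlinear Schrödinger (fd-NLS) equation on a nondegenerate plane wave. In the defocusing case, every solution with uniform time step that stays within a fixed small distance of the plane wave outside a finite set is one of their determinant solutions. No decay is assumed. In the focusing case, the same conclusion holds under square-summable decay, and we show that this exponent is sharp.

## 1 Introduction

Rogue waves are excitations of a plane wave that are localized in both space and time. For the NLS equation, the basic models are Peregrine's solution [1] and its higher order analogues [2–4]. Bilman and Miller described them through singularities of the eigenfunctions at the ends of the continuous spectrum [5].

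For the semi-discrete Ablowitz–Ladik equation, rogue waves were constructed in [6, 7] and related to inverse scattering in [8, 9]. Later work has treated periodic backgrounds [10], coupled systems [11] and a soliton of infinite order [12]. For the fd-NLS equation [13–15], Ohta and Feng [16] obtained rogue waves of every order $N$, with $N$ complex parameters.

These works construct solutions, and they leave open whether other localized solutions exist. We know of no earlier answer for the fd-NLS equation. Here we show that the behaviour of a solution at infinity alone forces it to be given by the formula of [16]. We assume neither rationality, nor a bilinear form, nor any spectral condition.

Several tools are borrowed. The contraction argument of Lemma 1 is classical for continued fractions [17]. The normal form at a branch point, and the description of rational solutions by linear conditions there, are modelled on Segal and Wilson [18]. We also adapt Morrey's energy estimate for quasiconformal maps [19], Killip's localization of trace formulas [20], and the contour deformation of Deift and Zhou [21]. The main new step is Lemma 3, which excludes essential singularities at the branch points without any decay assumption.

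Section 2 recalls the solutions of [16] and constructs eigenfunctions. Sections 3 and 4 treat the defocusing and focusing equations, and Section 5 contains some remarks.

## 2 Rogue wave solution and Lax pair for fully discrete NLS equation

The fd-NLS equation is
$$
\mathrm i(q_k^{t+1}-q_k^t)=(q_{k+1}^t+q_{k-1}^{t+1})(1+\epsilon|q_k^t|^2)\Gamma_k^t,\qquad
\Gamma_{k+1}^t=\frac{1+\epsilon|q_k^t|^2}{1+\epsilon|q_k^{t+1}|^2}\Gamma_k^t, \tag{1}
$$
where $\epsilon=\pm1$. A *solution* consists of complex $q$ and real $\Gamma$ on all of $\mathbb Z^2$, with $W=(1+\epsilon|q|^2)\Gamma$ nowhere zero. Write $x=(k,t)=me_1+te_2$, where $e_1=(1,0)$, $e_2=(-1,1)$ and $m=k+t$. Then (1) reads
$$
\mathrm i(q_{x+e_1+e_2}-q_x)=W_x(q_{x+e_1}+q_{x+e_2}),\qquad
W_x(1+\epsilon|q_{x+e_2}|^2)=W_{x-e_1}(1+\epsilon|q_x|^2). \tag{2}
$$

Throughout, $r$ is real with sign $\epsilon$, $c$ is complex, and
$$
|r|\ne0,1,\qquad c\notin\mathbb R,\qquad |r||c|^2\ne1. \tag{3}
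$$
The background is the plane wave $q_x^0=\rho\alpha^m\beta^t$, $W=R>0$, where $|\alpha|=|\beta|=1$ and
$$
\rho=\frac{1-r}{2\sqrt{|r|}},\qquad
R\alpha=\frac{(1+c)(1-r\bar c)}{\mathrm i(1-\bar c)(1+rc)},\qquad
R\beta=\frac{\mathrm i(1+\bar c)(1-rc)}{(1-\bar c)(1+rc)}. \tag{4}
$$

For $N\ge0$ and $c_1,\dots,c_N\in\mathbb C$, put
$$
a(p)=1+\sum_{\nu=1}^Nc_\nu p^{2\nu-1},\qquad
\varphi_n(p)=\Big(\frac{1-rp}{1+p}\Big)^n\Big(\frac{1+p}{1+rp}\Big)^m\Big(\frac{1+p/\bar c}{1+rcp}\Big)^t,
$$
$$
a\varphi_n=\sum_{i\ge0}\Phi_i^{(n)}p^i,\qquad
\tau_x(n)=\det_{1\le i,j\le N}\Big(\sum_{\nu=1}^{2\min(i,j)}r^{\nu-1}\Phi^{(n)}_{2i-\nu}\overline{\Phi^{(-n)}_{2j-\nu}}\Big).
$$
By Theorem 2 of [16], if $\tau_x(0)$ has no zero on $\mathbb Z^2$, then
$$
q_x=e^{\mathrm i\phi}q_x^0\,\frac{\tau_x(1)}{\tau_x(0)},\qquad
W_x=R\,\frac{\tau_{x+e_1}(0)\tau_{x+e_2}(0)}{\tau_x(0)\tau_{x+e_1+e_2}(0)} \tag{5}
$$
is a solution for any real constant $\phi$. We call (5) an *Ohta–Feng solution*. The case $N=0$ is the plane wave.

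We measure the distance from the background by
$$
d_x=\big||q_x|-|\rho|\big|+|q_{x+e_1}-\alpha q_x|+|q_{x+e_2}-\beta q_x|+|W_x-R|,\qquad D(n)=\sup_{|x|\ge n}d_x,
$$
and set $D(\infty)=\lim D(n)$. Even $D(\infty)=0$ allows the phase of $q/q^0$ to drift or to wind at infinity.

Put $\kappa_1=1-r$, $\kappa_2=1/\bar c-rc$ and $w=m\kappa_1+t\kappa_2$. By (3), $\kappa_2/\kappa_1$ is not real, so $|w|$ is comparable to $|x|$. Each $\Phi_i^{(n)}$ is a polynomial in $x$ with leading part $w^i/i!$. In the Cauchy–Binet expansion of $\tau_x(n)$, only the indices $\nu=1,\dots,N$ contribute to the top degree. The leading part of that minor is the Wronskian of the functions $w^{2i-1}/(2i-1)!$, which is nonzero. Hence $\tau_x(n)=C_N|w|^{N(N+1)}(1+O(|x|^{-1}))$ with $C_N\ne0$, and
$$
D(n)=O(1/n)\quad\text{for every solution (5).} \tag{6}
$$

Comparing entries shows that (2) is the compatibility condition $L_{x+e_2}V_x=V_{x+e_1}L_x$ for the following form of the Ablowitz–Ladik pair:
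$$
L_x=\begin{pmatrix}z&q_x\\-\epsilon\bar q_xz&1\end{pmatrix},\quad
V_x=\begin{pmatrix}z+b_x&u_x\\ \epsilon\bar u_xz&b_xz-1\end{pmatrix},\quad
b_x=\frac{\mathrm i}{W_{x-e_1}},\quad u_x=q_x-b_xq_{x+e_2}. \tag{7}
$$
With $J=\begin{pmatrix}0&1\\-\epsilon&0\end{pmatrix}$, we have
$$
L(z)=zJ\overline{L(1/\bar z)}J^{-1},\qquad V(z)=-zJ\overline{V(1/\bar z)}J^{-1}. \tag{8}
$$
Moreover,
$$
\det V_x=b_x(z^2+\mathrm iE_xz-1),\qquad E_x=W_{x-e_1}(1+\epsilon|u_x|^2)+1/W_{x-e_1}.
$$
Taking determinants in the compatibility condition shows that $E_x$ does not depend on $k$. We say that a solution has *uniform step* if this first integral does not depend on $t$ either. This is automatic when $D(\infty)=0$.

Choose $\phi_x$ with $|\phi_x|=1$ and $q_x/\rho=|q_x/\rho|\phi_x$. Put $G_x=\mathrm{diag}(\phi_x,1)$ and
$$
U_1(x)=G_{x+e_1}^{-1}L_xG_x,\qquad U_2(x)=G_{x+e_2}^{-1}V_xG_x.
$$
For the plane wave these are constant matrices $U_j^0$. If $D(\infty)$ is small, the coefficients of $U_j(x)-U_j^0$ are $O(D(|x|-1))$ for large $x$. Let
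$$
z=\alpha r\frac{1-p^2}{1-r^2p^2},\qquad
\mathbf v(p)=\begin{pmatrix}1-rp\\ \alpha\sqrt{|r|}\,(1+p)\end{pmatrix},\qquad p^*=-\frac1{r\bar p}.
$$
Then $z(p^*)=1/\overline{z(p)}$ and $J\overline{\mathbf v(p)}=\bar\alpha\sqrt{|r|}\,\bar p\,\mathbf v(p^*)$. Direct substitution gives $U_j^0\mathbf v=\mu_j\mathbf v$, where
$$
\mu_1=\frac{(1+r)(1+p)}{2(1+rp)},\qquad
\mu_2=\frac{(r^2-1)(\bar c+p)(1-rcp)}{(1+\bar c)(1-rc)(1-r^2p^2)}.
$$
For $\xi_j=\mu_j(p)/\mu_j(-p)$, comparing the squared moduli of numerator and denominator gives
$$
\operatorname{sign}(|\xi_j|-1)=\operatorname{sign}\big[(1-r|p|^2)\operatorname{Re}(\kappa_jp)\big]. \tag{9}
$$
We extend $\mu_e,\xi_e$ multiplicatively and $\kappa_e$ additively to $e\in\mathcal E=\{\pm e_1,\pm e_2,\pm(e_1+e_2)\}$.

Up to scalar factors, $U_1$ is invertible except at $z=0,\infty$, and $U_2$ is invertible except at the roots of $\det V$. For the background, these values correspond to the eight *special points* $p=\pm1,\pm1/r,\pm\bar c,\pm1/(rc)$, which are distinct by (3). At all other values, the $U_j$ transport lines in $\mathbb C^2$ between lattice sites, independently of the path. A family of lines preserved by this transport is called *parallel*. The letter $C$ denotes positive constants.

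**Lemma 1.** *Consider a path-independent transport by Möbius maps on $\mathbb Z^2$, and a basis $e,e'\in\mathcal E$ of $\mathbb Z^2$. Suppose that for $|x|\ge n$ the maps from $x+e$ and from $x+e'$ to $x$ have the form*
$$
y\mapsto\frac{\xi y+\sigma_1}{1+\sigma_2y},\qquad |\xi|\le1-\theta,\qquad |\sigma_1|,|\sigma_2|\le\sigma\le\theta/4,
$$
*where $\theta>0$. Then exactly one parallel family satisfies $|y_x|\le1$ for all large $x$. It obeys $|y_x|\le2\sigma/\theta$ for $|x|\ge Cn$, and it is holomorphic in any parameter on which the maps depend holomorphically.*

*Proof.* The maps preserve the discs $|y|\le1$ and $|y|\le2\sigma/\theta$. On the first, their derivatives are at most $(1-\theta+\sigma^2)/(1-\sigma)^2<1$. So a ray in direction $e$ or $e'$ inside $|x|\ge n$ carries exactly one parallel sequence in the unit disc. This sequence is the uniform limit of the backward iterates of $0$, which gives the bound and the holomorphy.

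Use $e,e'$ as coordinate axes, and enclose $|x|<n$ in a square. In the quadrant above and to the right of the square, path independence and uniqueness show that the sequences for $e$ and for $e'$ coincide. Extend this family to $\mathbb Z^2$ by transport. Every site outside the square is reached from the quadrant by steps $-e$ and $-e'$ that avoid the square, so the bound holds there too. ∎

We describe the line spanned by $\mathbf v(p)+y\,\mathbf v(-p)$ by the coordinate $y$. Let $\Omega=\{p\in\mathbb C: p\ne0,\ r|p|^2\ne1\}$.

**Lemma 2.** *Let $\Omega'\Subset\Omega$ be open, contain the special points, and be invariant under $p\mapsto-p$ and $p\mapsto p^*$. Suppose that the step is uniform and $D(\infty)$ is small enough. Then there are parallel lines $\ell_x(p)$, holomorphic on $\Omega'$, with the following properties.*

*(a) Outside fixed small discs about the special points, $y_x=O(D(|x|/C))$ for large $x$.*

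*(b) $\ell_x(p)\ne\ell_x(-p)$ and $\ell_x(p^*)=J\overline{\ell_x(p)}$.*

*(c) $\ell_x(-1)=\ker U_1(x)|_{z=0}$ and $\ell_x(1/r)=\ker (U_1(x)/z)|_{z=\infty}$. At the zeros of $\det V$ near $-\bar c$ and $1/(rc)$, we have $\ell_x=\ker U_2(x)$.*

*Proof.* Away from the special points, (9) shows that the linear functional $e\mapsto\log|\xi_e(p)|$ is nonzero. It is therefore negative on some basis taken from $\mathcal E$. The background map from $x+e$ to $x$ is $y\mapsto\xi_ey$. Lemma 1 thus applies locally in $p$, and the local families agree by uniqueness. This proves (a). Outside the discs, (b) follows from $|y_x(\pm p)|\le1/2$, and from uniqueness together with (8).

At a special point, $\xi_e$ vanishes for some $e=\pm e_j$. The map from $x+e$ to $x$ is represented by $U_j$ or its adjugate, divided by $z$ near $z=\infty$. This matrix is holomorphic in the disc. The contraction along one distant lattice line in direction $e$ gives holomorphic $y_x$ on that line, with $|y_x|\le1/2$ in the whole disc. Near the boundary of the disc it agrees with the family already constructed.

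If $e=e_j$, then at the degenerate point the range of the adjugate is the kernel of $U_j$, which gives (c) on this lattice line. The other Lax matrix is invertible in the disc, up to a scalar. By compatibility, it carries all these properties to the remaining sites. Parallelism and symmetry extend into the discs by analytic continuation. ∎

## 3 Completeness for defocusing fully discrete NLS equation

In the defocusing case, closeness to the background at infinity already determines the form of the solution.

**Theorem 1.** *Let $\epsilon=-1$. There is $d_*>0$, depending only on $r$ and $c$, such that every solution of (1) with uniform step and $D(\infty)<d_*$ is an Ohta–Feng solution, with background parameters $(r',c')=(r,c)+O(D(\infty))$.*

*In particular, a solution satisfies $d_x\to0$ as $|x|\to\infty$ if and only if it has the form (5).*

The proof uses two lemmas, both valid for either sign of $\epsilon$. The first continues the lines to the branch point.

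**Lemma 3.** *There is a small $\delta>0$ such that the following holds if the step is uniform and $D(\infty)$ is small enough. For some constant $\lambda=O(D(\infty))$, the lines $\ell_x$ extend inward from the annulus $\delta/4\le|p|\le2\delta$ as holomorphic functions of $s=\sqrt{p^2-\lambda}$, including at $s=0$. Moreover, $\ell_x(s)\ne\ell_x(-s)$ for $s\ne0$.*

*Proof.* **Step 1: a normal form.** Write $\mathbf v=\mathbf v_0+p\mathbf v_1$ and use $\mathbf v_0,\mathbf v_1$ as a basis. For large $x$, the line $\ell_x$ is spanned by $(1,F_x)^T$, with $|F_x/p-1|\le\eta$ on the annulus. We choose $\delta$ first, and then take $D(\infty)$ so small that $D(\infty)<\eta\le\delta^2$. The constants in this step, and in all $O(\delta)$ terms, depend only on $r$ and $c$.

Let the subscripts $+$ and $-$ denote the nonnegative and negative parts of a Laurent series. Write $F_x=F^{\rm ev}+pe^S$, with $F^{\rm ev}$ and $S$ even and $S=O(\eta)$. Put
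$$
\hat F_x=e^{-S_+}F_x-(e^{-S_+}F^{\rm ev})_+=p+h_x .
$$
Then $h_x$ has only negative powers, and $|h_x|\le C\eta\delta$ for $|p|\ge\delta/3$.

The map $F_x\mapsto\hat F_x$ is a gauge transformation that is even, holomorphic and $O(\eta)$-close to the identity for $|p|\le3\delta/2$. At the finitely many remaining sites we use the identity. After this transformation and division by $\mu_e(0)$, the matrix from $x$ to $x+e$ is
$$
\hat U_e=\begin{pmatrix}A&B\\A'&B'\end{pmatrix},\qquad A=1+O(\delta),\quad B=\kappa_e+O(\delta),
$$
with even holomorphic entries. It sends $(1,\hat F_x)^T$ to $\nu_e(1,\hat F_{x+e})^T$, where $\nu_e=A+B\hat F_x=1+O(\delta)$.

Write $\hat F_x^2=p^2-\lambda_x+g_x$, where $\lambda_x$ is constant in $p$ and $g_x$ has only negative powers. With $\Delta_eh=h_{x+e}-h_x$, the transport equation becomes
$$
\nu_e\Delta_eh+Bg_x=X+Y\hat F_x,\qquad X=A'-B(p^2-\lambda_x),\quad Y=B'-A. \tag{10}
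$$

We use the Hilbert norm $\|f\|^2=\sum_j(1+|j|)^2\delta^{2j}|f_j|^2$, which satisfies $\|fg\|\le C\|f\|\|g\|$. Since $X$ and $Y$ are even and have no negative powers,
$$
\|X+pY\|^2\ge\|X\|^2+\delta^2\|Y\|^2,\qquad \|Yh_x\|\le C\eta\delta\|Y\|.
$$
Hence $\|X\|+\delta\|Y\|+\|X+Y\hat F_x\|\le C\|(X+Y\hat F_x)_+\|$.

The left side of (10) differs from $\Delta_eh+\kappa_eg_x$, which has only negative powers, by $O(\delta)(\|\Delta_eh\|+\|g_x\|)$. Taking the nonnegative part of (10), and then the negative part, gives
$$
\|\Delta_eh+\kappa_eg_x\|+\|X\|+\delta\|Y\|\le C\delta\|g_x\|. \tag{11}
$$

**Step 2: a first decay estimate.** Tile the $w$-plane by the triangles with vertices $x,x+e_1,x+e_2$ and $x,x-e_1,x-e_2$, and interpolate $h$ linearly. By (11), on either triangle,
$$
\partial_wh=-g_x+O(\delta\|g_x\|),\qquad \partial_{\bar w}h=O(\delta\|g_x\|).
$$
For small $\delta$ we therefore have $\|\partial_{\bar w}h\|\le\frac17\|\partial_wh\|$ outside a disc.

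Expand $h(\varrho e^{\mathrm i\vartheta})=\sum_j\hat h_j(\varrho)e^{\mathrm ij\vartheta}$ and put $I(\varrho)=\pi\sum_jj\|\hat h_j\|^2$. By Stokes' formula, for almost every large $\varrho$,
$$
I'(\varrho)=\int_{|w|=\varrho}\mathcal J\,|dw|,\qquad \mathcal J=\|\partial_wh\|^2-\|\partial_{\bar w}h\|^2\ge0.
$$
We also have $\|\partial_\vartheta h\|^2\le\frac43\varrho^2\mathcal J$. Parseval's identity, the Cauchy–Schwarz inequality and the boundedness of $h$ now give
$$
|I|\le\tfrac23\varrho I',\qquad I^2\le C\varrho I'.
$$
If $I$ were positive somewhere, the second inequality would make it blow up at a finite radius. So $I\le0$, and the first inequality gives $I=O(\varrho^{-3/2})$. Therefore
$$
\sum_{|x|\ge n}\|g_x\|^2=O(n^{-3/2}).
$$

Two sites in $n\le|x|\le4n$ can be joined by a simple path of length $O(n)$ inside $|x|\ge n/C$. By (11) and Cauchy–Schwarz, $h$ changes by $O(n^{-1/4})$ along this path. Summing dyadically, we find that $h_x$ tends to a limit at the rate $O(|x|^{-1/4})$.

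Let $\lambda=\lim\lambda_x$. Then $|\lambda|\le C\eta\delta^2$, and $\lambda=O(D(\infty))$ by Lemma 2(a). Since $g_x\to0$, we have $\hat F_x\to s$. We have shown, for $\gamma=1/4$, that
$$
|\lambda_x-\lambda|+\|g_x\|=O(|x|^{-\gamma}). \tag{12}
$$

**Step 3: improving the exponent to 2.** Assume (12) for some $\gamma\in(0,2]$. Constants may now depend on $\delta$ and on the solution. By (10) and (11), for $|s|\le\delta/2$,
$$
\hat U_e=\begin{pmatrix}A&B\\Bs^2&A\end{pmatrix}+O(|x|^{-\gamma}). \tag{13}
$$
In the basis $(1,\pm s)^T$, the main term is $\mathrm{diag}(A+Bs,A-Bs)$ and the error is $O(|x|^{-\gamma}/|s|)$.

For every $s\neq0$, some basis in $\mathcal E$ satisfies $\operatorname{Re}(\kappa_es)\le-|s|/C$, with $C$ depending only on $r,c$. Lemma 1 therefore applies with $\theta=|s|/C$ and $\sigma=Cn^{-\gamma}/|s|$, once $n^{-\gamma}\le|s|^2/C$. It extends the lines holomorphically to $0<|s|\le\delta/2$, with $\ell_x(s)\ne\ell_x(-s)$, and gives
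$$
|\hat F_x-s|\le C|x|^{-\gamma}/|s|\qquad\text{for } C|x|^{-\gamma/2}\le|s|\le\delta/2 . \tag{14}
$$

The function $\hat F_x-s$ is thus holomorphic for $|s|\ge C|x|^{-\gamma/2}$ and vanishes at infinity. Cauchy's estimates give, for $|s|\ge\delta/2$,
$$
\hat F_x=s+\omega_x/s+O(|x|^{-3\gamma/2}),\qquad \omega_x=O(|x|^{-\gamma}).
$$
Squaring, we obtain
$$
\|g_x\|+|\lambda_x-\lambda+2\omega_x|=O(|x|^{-3\gamma/2}). \tag{15}
$$

It remains to estimate $\omega_x$. On the circle $|s|=\delta/2$,
$$
\log\nu_e=\log(A+Bs)+\frac{B\,\omega_x}{(A+Bs)s}+O(|x|^{-3\gamma/2}).
$$
The transport is path independent on all of $\mathbb Z^2$. Hence the sum of $\log\nu_e$ along any distant closed path lies in $2\pi\mathrm i\mathbb Z$, even if the path surrounds the origin. This sum is therefore independent of $s$.

It follows that the Laurent coefficients of $s$ and $s^{-1}$ in $\log\nu_e$ are differences $\Delta_e\zeta$ and $\Delta_e\chi$ of single-valued functions $\zeta_x$ and $\chi_x$. The expansion gives
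$$
\Delta_e\zeta=(B/A)|_{s=0}+O(|x|^{-\gamma})=\kappa_e+O(\delta),\qquad
\Delta_e\chi=\omega_x\Delta_e\zeta+O(|x|^{-3\gamma/2}). \tag{16}
$$

Interpolate both functions linearly on the triangles. The function $\zeta-w$ extends to the plane with Lipschitz constant $O(\delta)$, so $w\mapsto\zeta$ is a bi-Lipschitz homeomorphism. Extend $\chi$ to a Lipschitz function on the plane, and regard it as a function of $\zeta$. By (16), $\nabla\chi\to0$ at infinity and $\bar\partial\chi=O((1+|\zeta|)^{-3\gamma/2})$. For bounded $\zeta'$ we then have
$$
\chi(\zeta+\zeta')-\chi(\zeta)=\frac1\pi\iint\bar\partial\chi(v)\Big(\frac1{\zeta+\zeta'-v}-\frac1{\zeta-v}\Big)\,d^2v,
$$
because the difference of the two sides is entire in $\zeta$ and tends to zero.

Split the integral at $|v|=|\zeta|/2$. It is $O(|\zeta|^{-3\gamma/2}\log|\zeta|)$ if $\gamma\le4/3$, and $O(|\zeta|^{-2})$ if $\gamma>4/3$. By (16), the same bounds hold for $\omega_x$. By (15), the exponent in (12) improves to $5\gamma/4$ in the first case and to $2$ in the second. After finitely many repetitions, (12)–(14) hold with $\gamma=2$.

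**Step 4: the point $s=0$.** Let $M_j=(A+Bs)\hat U_{e_1}^{-1}$, evaluated at $x=je_1$. Fix a large $j_0$ and put
$$
\psi_n=M_{j_0}\cdots M_{n-1}(1,\hat F_{ne_1})^T .
$$
This vector spans the line at $j_0e_1$. For $n\ge n(s):=\lceil C/|s|\rceil$, (14) shows that $\psi_{n+1}$ is $\psi_n$ times a scalar $1+O(n^{-2}|s|^{-1})$. So $\psi=\lim\psi_n$ is holomorphic and nonzero on a punctured disc, and $|\psi|\le C|\psi_{n(s)}|$.

For $j<n(s)$, (13) gives
$$
M_j=\begin{pmatrix}1+O(j^{-1})&O(1)\\O(j^{-2})&1+O(j^{-1})\end{pmatrix}.
$$
In the norm $|\psi^1|+j|\psi^2|$ at site $j$, each factor has norm at most $1+C/j$. Hence $|\psi|\le C|s|^{-C}$. Thus $\psi$ has at most a pole at $s=0$, and its line extends holomorphically. Transport gives the same at every site. ∎

The second lemma recovers the determinants from the lines.

**Lemma 4.** *Suppose that a solution has parallel lines $\ell_x(p)$ that are holomorphic on the whole Riemann sphere. Suppose that (b) holds for $p\ne0,\infty$, and that (c) holds with the zeros of $\det V$ exactly at $\pm\bar c,\pm1/(rc)$. Then the solution has the form (5).*

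*Proof.* We return to the gauge (7). Let $P_0(p)$ be a polynomial vector without zeros that spans $\ell_0(p)$, and let $d$ be its degree. Define $P_x=(P_x^1,P_x^2)^T$ by
$$
L_xP_x=\mu_1P_{x+e_1},\qquad V_xP_x=\mu_2P_{x+e_2}. \tag{17}
$$

Every $P_x$ is a polynomial vector of degree $d$ without zeros. Only the special points need checking. Let $p_0$ be one of the four points in (c), and let $U$ be the matrix that degenerates there, divided by $z$ if $z(p_0)=\infty$. For a nonvanishing local section $P$ of $\ell_x$, (b) shows that $\det(UP(p),UP(-p))$ has a simple zero at $p_0$. By (c), $UP$ has a simple zero at $p_0$ and none at $-p_0$. Together with the poles of $z$, these are exactly the zeros and poles of $\mu_1$ and $\mu_2$.

For polynomials of degree at most $d$, put
$$
Q^\#(p)=p^d\,\overline{Q(p^*)},\qquad \{Q,\tilde Q\}=Q(p)\tilde Q(-p)-Q(-p)\tilde Q(p).
$$
By (b), the odd polynomial $\{P_x^1,P_x^2\}$ has no zero other than $0$. So it equals $\varkappa p^{2N+1}$ for some $N\ge0$ and $\varkappa\ne0$. Also by (b), $P_x=\varkappa'JP_x^\#$ for a constant $\varkappa'$. Substituting this into the bracket gives $d=2N+1$.

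Applying the relation $P_x=\varkappa'JP_x^\#$ twice gives $|\varkappa'|^2=|r|^d$. Evaluating it at $p=-1/r$ then gives $|P_x^1(-1/r)|=|r|^{-d/2}|P_x^2(1)|$. These values are nonzero by (b) and (c).

At $p=1$ we have $(\mu_1,\mu_2)=(1,-1)$, and at $p=-1/r$ we have $(\mu_1/z,\mu_2/z)=(1/\alpha,1/\beta)$. So (17) shows that $P_x^2(1)$ and $\alpha^{-m}\beta^{-t}P_x^1(-1/r)$ do not depend on $x$. Hence, for a real constant $\phi'$,
$$
P_x^1(-1/r)/P_x^2(1)=e^{\mathrm i\phi'}|r|^{-d/2}\alpha^m\beta^t. \tag{18}
$$

We next find the constants $c_\nu$. Call an even power series with nonzero constant term an *even unit*. Choose a component of $P_{e_1}(-p)$ that does not vanish at $0$, and divide it by its even part. Truncating modulo $p^{2N}$ gives a polynomial $a(p)=1+\sum_{\nu\le N}c_\nu p^{2\nu-1}$. Since the bracket is $O(p^{2N+1})$, the vector $aP_{e_1}$ is even modulo $p^{2N}$.

The Lax matrices are even in $p$, and $\mu_1^m\mu_2^t/\varphi_0$ is an even unit. So $a\varphi_0P_{x+e_1}$ is even modulo $p^{2N}$ for every $x$.

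Fix $x$ and write $P=P_{x+e_1}$. Call a polynomial $Q$ of degree at most $d$ *admissible* if both $a\varphi_0Q$ and $a\varphi_0Q^\#$ are even modulo $p^{2N}$. Then $P^1$ and $P^2$ are admissible, and they span all admissible polynomials. Indeed, the bracket of two admissible polynomials is $O(p^d)$ and has degree at most $d$. After subtracting a combination of $P^1$ and $P^2$ from $Q$, we may therefore assume $\{Q,P^1\}=\{Q,P^2\}=0$. This forces $Q=0$ by (b).

Up to a factor, the only admissible polynomial vanishing at $p=1$ is thus
$$
Q=P^2(1)P^1-P^1(1)P^2 .
$$
By (17), $P^1(1)=q_xP^2(1)$. By (c), $P^2(-1)=P^1(1/r)=0$. Evaluating $\{P^1,P^2\}=\varkappa p^d$ at $p=1$ and $p=1/r$ gives
$$
Q(-1)\ne0,\qquad \frac{Q(1/r)}{Q(-1)}=-r^{-d}\,q_x\,\frac{P^2(1)}{P^1(-1/r)}. \tag{19}
$$

We now compute $Z=Q/(1-p)$ by Cramer's rule. The condition on $Q^\#$ defines an $(N+1)$-dimensional space of polynomials $Z$. Put $p^{(0)}=-1$, $p^{(1)}=1/r$ and
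$$
S_j^{(n)}(p)=\sum_{\nu=1}^{2j}r^{\nu-2j}\,\overline{\Phi_{2j-\nu}^{(-n)}}\,p^{\nu-1}.
$$
For either $n=0$ or $n=1$, the polynomials $1$ and $(p-p^{(n)})S_j^{(n)}$, $1\le j\le N$, form a basis of this space. For $Z=1$ the condition holds because $Q^\#=O(p^{2N})$. For the others it follows from
$$
p^{2N-1}\overline{S_j^{(n)}(p^*)}\equiv-r^{1-2j}p^{2N-2j}(a\varphi_{-n})(-p)\pmod{p^{2N}},
$$
and from the fact that $p^2\,\overline{(1-p^*)(p^*-p^{(n)})}$ is an even unit times $\varphi_{-n}/\varphi_0$.

Form the determinant whose first row is this basis, and whose other rows are the $N$ remaining conditions applied to the basis. It is a nonzero multiple of $Z$, because the solution space is one-dimensional. It is the same for $n=0$ and $n=1$, because both bases are monic of degrees $0,2,\dots,2N$. Normalize $Z$ to equal it.

At $p=p^{(n)}$, the first row for the $n$th basis is $(1,0,\dots,0)$. We also have
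$$
(1-p)(p-p^{(n)})\varphi_0=(-r)^{-n}(1-p^2)\varphi_n,
$$
and the factor $1-p^2$ is removed by row operations. Writing $[p^i]$ for the coefficient of $p^i$, we get
$$
Z(p^{(n)})=(-r)^{-nN}\det_{1\le i,j\le N}\big([p^{2i-1}]\,a\varphi_nS_j^{(n)}\big)=(-r)^{-nN}r^{-N^2}\tau_x(n).
$$
By (19), $\tau_x(0)\ne0$ and
$$
q_x=\frac{1-r}{2}(-r)^N\,\frac{P^1(-1/r)}{P^2(1)}\,\frac{\tau_x(1)}{\tau_x(0)}.
$$
With (18), this is the first formula in (5).

Finally, $\alpha+\beta\ne0$ by (3) and (4). So the first equation of (2) determines $W$ from $q$ for large $x$, and the second determines it everywhere. It therefore agrees with (5). ∎

*Proof of Theorem 1.* Since $r<0$, we have $\Omega=\mathbb C\setminus\{0\}$. Lemmas 2 and 3, together with (8), give holomorphic lines on a compact double cover of the $z$-sphere. It is branched at the point $p^2=\lambda$ and at the mirror image of that point in $|z|=1$.

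Write these two points as $z=\alpha'r'$ and $z=\alpha'/r'$, with $r'<0$ and $|\alpha'|=1$. The cover is a sphere with a coordinate $p'$ close to $p$, defined by
$$
z=\alpha'r'\frac{1-p'^2}{1-r'^2p'^2}.
$$

The roots $z_1,z_2$ of $\det V$ are close to those of the background. By (8) and (3), they satisfy $z_2=1/\bar z_1$. The corresponding points in (c) are therefore $p'=-\bar c'$ and $p'=1/(r'c')$ for some $c'$. All the parameters have changed by $O(D(\infty))$.

Since $z_1z_2=-1$, the number $z_1=\alpha'r'(1-\bar c'^2)/(1-r'^2\bar c'^2)$ is purely imaginary. This says exactly that $\alpha'$ is given by (4) with $(r',c')$ in place of $(r,c)$, the sign being fixed by closeness to $\alpha$. Lemma 4 now applies. The last assertion of the theorem follows from (6). ∎

In particular, a solution covered by Theorem 1 converges to its background, and its phase relative to that background cannot wind at infinity.

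When $D(\infty)>0$, the hypothesis of uniform step cannot be dropped. Equation (2) also has plane waves in which $W=R_t$ is an arbitrary sequence near $R$, with $q_{x+e_1}/q_x=\alpha$ and $q_{x+e_2}/q_x=(R_t\alpha+\mathrm i)/(\mathrm i\alpha-R_t)$.

## 4 Completeness for focusing fully discrete NLS equation

For $r>0$, the circle $r|p|^2=1$ can carry radiation. The following decay condition excludes it.

**Theorem 2.** *Let $\epsilon=1$. A solution of (1) has the form (5) if and only if*
$$
\sum_{n\ge1}D(n)^2<\infty. \tag{20}
$$

*Proof.* Necessity follows from (6). Assume (20). Then $D(\infty)=0$, so Lemmas 2 and 3 and the symmetry (8) define $\ell_x(p)$ on the sphere minus the circle. By Lemma 4, it suffices to prove that $\ell_0$ is holomorphic across the circle and that $\ell_0(p)\perp\ell_0(-p)$ on it.

On the circle we have $|z|=1$, so by (8) the $U_j$ are multiples of unitary matrices. The vectors $\mathbf v(\pm p)$ are orthogonal there and have equal length.

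Fix $p_0$ on the circle. Write $p=p_0e^{\mathrm i\zeta}$ with $\zeta=\zeta_1+\mathrm i\zeta_2$, and let $\mathbb H_\delta=\{|\zeta|<\delta,\ \zeta_2>0\}$. By (9), we can choose $e\in\{\pm e_1,\pm e_2\}$ and a small $\delta$ so that $|\xi_e|\le1-\zeta_2/C$ on $\mathbb H_\delta$.

Consider the lattice line $x_j=x_0+je$, where $x_0$ is a large multiple of the other basis vector. The deviations of the Lax matrices along it are bounded by numbers $D_j$ that are nonincreasing in $|j|$. By (20), we can choose them so that $\eta^2=\sum_jD_j^2$ tends to $0$ as $|x_0|\to\infty$.

In the basis $\mathbf v(\pm p)$, normalize the matrix from $x_{j+1}$ to $x_j$ as
$$
M_j=\begin{pmatrix}1&\sigma_2\\ \sigma_1&\xi\end{pmatrix},\qquad |\sigma_1|+|\sigma_2|+|\xi-\xi_e|\le CD_j .
$$
For a unit vector $(X,Y)^T$,
$$
|M_j(X,Y)^T|^2\le1-\zeta_2|Y|^2/C+CD_j|Y|+CD_j^2\le1+CD_j^2/\zeta_2 .
$$
On $\zeta_2=0$, the norm of $M_j$ is the length of its first column, which is at most $1+CD_j^2$.

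Put $\Pi_n=M_0\cdots M_{n-1}(1,0)^T$. The subharmonic function $\log|\Pi_n|$ is at most $C\eta^2$ on the diameter of $\mathbb H_\delta$, and at most $C\eta^2/\zeta_2$ on its arc. The nonnegative harmonic function $\operatorname{Im}[2\zeta/(\delta^2-\zeta^2)]$ equals $1/\zeta_2$ on the arc. The maximum principle therefore gives
$$
\log|\Pi_n|\le C_0\eta^2\quad\text{on }\mathbb H_{\delta/2},
$$
with $C_0$ independent of $n$ and $x_0$.

At a fixed interior point, the contraction of Lemma 1 applies for large $j$. Each such step multiplies the first component by $1+O(D_j^2/\zeta_2)$. Hence $\Pi_n$ converges to a nonzero vector $\Pi$ spanning $\ell_{x_0}(p)$, and $\Pi$ is holomorphic by Vitali's theorem. At $\zeta=\mathrm i\delta/4$ the contraction applies for all $j\ge0$, so $\Pi=(1,0)^T+O(\eta)$ there.

Replacing $(p,e)$ by $(-p,-e)$ gives a vector $\Pi'$ spanning $\ell_{x_0}(-p)$. It obeys the same bound and equals $(0,1)^T+O(\eta)$ at $\mathrm i\delta/4$. By (b), the function
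$$
\mathcal H=2C_0\eta^2-\log|\det(\Pi,\Pi')|
$$
is harmonic on $\mathbb H_{\delta/2}$. It is nonnegative, and it is $O(\eta)$ at $\mathrm i\delta/4$. By the Poisson representation, its integral over $|\zeta_1|<\delta/4$ is $O(\eta)$, uniformly for small $\zeta_2$.

Let $\mathsf P(\zeta)$ be the projection onto $\ell_0(p)$ along $\ell_0(-p)$. It is holomorphic, so $H=\log\|\mathsf P\|$ is subharmonic and nonnegative. The corresponding projection at $x_0$ has norm $|\Pi||\Pi'|/|\det(\Pi,\Pi')|$ in the basis $\mathbf v(\pm p)$. The change of basis and the transport from $x_0$ to $0$ are multiples of unitary matrices on the circle. Hence
$$
H\le\mathcal H+C(x_0)\zeta_2 .
$$
Letting first $\zeta_2\to0$ and then $|x_0|\to\infty$, we obtain
$$
\lim_{\zeta_2\to0}\int_{-\delta/4}^{\delta/4}H\,d\zeta_1=0 .
$$

If we mollify $H$ in $\zeta_1$, the result tends to zero at the diameter, so its extension by zero is subharmonic. Passing to the limit, the same holds for $H$. Thus $H$ and $\mathsf P$ are bounded near $\zeta=0$.

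For a rank one projection in $\mathbb C^2$ we have $\|\mathsf P-\mathsf P^\dagger\|^2=\|\mathsf P\|^2-1$. The boundary values of $\mathsf P$ are therefore Hermitian almost everywhere. By Schwarz reflection, $\mathsf P$ continues holomorphically through $\mathsf P(\bar\zeta)=\mathsf P(\zeta)^\dagger$. The range of this continuation is
$$
\ell_0(-p)^\perp=J\overline{\ell_0(-p)}=\ell_0\big(1/(r\bar p)\big),
$$
and $1/(r\bar p)$ is the point with coordinate $\bar\zeta$. This proves both the holomorphy and the orthogonality. ∎

The exponent $2$ in (20) cannot be increased, and Theorem 1 has no focusing analogue.

**Theorem 3.** *Let $\epsilon=1$. There is a solution of (1) with $D(n)=O(n^{-1/2})$ that does not have the form (5).*

*Proof.* We use the standard small-norm theorem for Riemann–Hilbert problems [21]. Suppose that a jump matrix differs from the identity by a function $f$ whose supremum is small relative to the norm of the Cauchy operator. Then there is a unique solution normalized at infinity. Away from the contour, it differs from the identity by $O(\|f\|_{L^1}+\|f\|_{L^2}^2)$.

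On a short arc of the circle write $\xi_1=e^{\mathrm i\zeta}$ and $\xi_2=e^{\mathrm i\vartheta(\zeta)}$, with $\zeta$ in a real interval $I=[\zeta_-,\zeta_+]$. We can choose the arc so that $\zeta$ is a local coordinate and $\vartheta''\ne0$, because $d\xi_1/\xi_1$ and $d\xi_2/\xi_2$ have different poles. We identify $I$ with its image on $|z|=1$.

Put $\Theta=m\zeta+t\vartheta(\zeta)$ and $\sigma=\sigma_0(\zeta-\zeta_-)(\zeta_+-\zeta)$, with $\sigma_0>0$ small. Let $S_x$ be the matrix that, in the basis $\mathbf v(\pm p)$, equals
$$
\begin{pmatrix}1+\sigma^2&\sigma e^{\mathrm i\Theta}\\ \sigma e^{-\mathrm i\Theta}&1\end{pmatrix}.
$$
It is Hermitian with determinant one, and $S_{x+e_j}=U_j^0S_x(U_j^0)^{-1}$.

Let $Y_x(z)$ be holomorphic off $I$, with $Y_+=Y_-S_x$ on $I$, where $+$ is the side $\operatorname{Im}\zeta>0$. A constant left factor normalizes it uniquely by
$$
Y_x(\infty)=\begin{pmatrix}1&0\\ *&*\end{pmatrix},\qquad Y_x(0)=\begin{pmatrix}*&*\\0&1\end{pmatrix}.
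$$
Uniqueness gives $Y_x(z)=J\overline{Y_x(1/\bar z)}J^{-1}$. In particular, the constant $\det Y_x$ is real.

The matrices $Y_{x+e_j}U_j^0Y_x^{-1}$ have no jump, so they are linear polynomials in $z$. Undo the gauge $\mathrm{diag}(\alpha^m\beta^t,1)$. Their values at $0$ and $\infty$, together with the symmetry, show that they have the form (7), with
$$
b_x=\frac{\mathrm i\det Y_{x+e_2}}{R\det Y_x}.
$$
They are compatible by construction, so they define a solution of (1).

We now estimate this solution. Split $I$ into the intervals $I_\pm$ on which $\pm\Theta'>0$; one of them may be empty. By monotonicity of $\Theta'$, we have $|\Theta'|\ge|x|\operatorname{dist}(\zeta,\partial I_\pm)/C$ on $I_\pm$. If $I$ is short, Taylor's formula gives
$$
\pm\operatorname{sign}(\operatorname{Im}\zeta)\operatorname{Im}\Theta\ge|x|(\operatorname{Im}\zeta)^2/C
$$
in the square with diagonal $I_\pm$. With $\tilde\sigma=\sigma/(1+\sigma^2)$, factor the jump as
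$$
\begin{pmatrix}1&\sigma e^{\mathrm i\Theta}\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\ \sigma e^{-\mathrm i\Theta}&1\end{pmatrix}\ \text{ on }I_-,
$$
$$
\begin{pmatrix}1&0\\ \tilde\sigma e^{-\mathrm i\Theta}&1\end{pmatrix}
\begin{pmatrix}1+\sigma^2&0\\0&(1+\sigma^2)^{-1}\end{pmatrix}
\begin{pmatrix}1&\tilde\sigma e^{\mathrm i\Theta}\\0&1\end{pmatrix}\ \text{ on }I_+ .
$$
Move the right factors to the upper sides of the squares and the left factors to the lower sides.

To remove the diagonal factor, let $T_x(z)$ be the matrix with eigenvectors $\mathbf v(\pm p)$ and eigenvalues $f_x(\pm p)$, where
$$
f_x(p)=\exp\frac1{2\pi\mathrm i}\int_{I_+}\log(1+\sigma^2)\,\frac{2p\,dp'}{p'^2-p^2}.
$$
This matrix is holomorphic off $I_+$, has determinant one, and has the required diagonal jump. It is bounded uniformly in $x$ because the density is real. Away from $I$ we also have $f_{x+e_j}-f_x=O(|x|^{-1})$, since the endpoints of $I_+$ move by $O(|x|^{-1})$.

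The remaining jumps lie on at most eight segments, whose Cauchy operators are uniformly bounded. They differ from the identity by $O(\sigma_0e^{-|x|(\operatorname{Im}\zeta)^2/C})$. Since $T_x(0)$ is upper triangular and $T_x(\infty)$ is lower triangular, the small-norm theorem and our normalization give, away from $I$,
$$
Y_x=\mathrm{diag}\big(f_x(-1/r),f_x(1)\big)^{-1}T_x+O(|x|^{-1/2}).
$$

The matrix $T_x$ commutes with $U_j^0$. With $\chi_x=f_x(1)/f_x(-1/r)$, the entries of the Lax matrices therefore satisfy
$$
q_x=\chi_xq_x^0+O(|x|^{-1/2}),\qquad \bar q_x=\bar q_x^0/\chi_x+O(|x|^{-1/2}),\qquad W_x=R+O(|x|^{-1/2}).
$$
Hence $|\chi_x|=1+O(|x|^{-1/2})$. Since $\chi_{x+e_j}-\chi_x=O(|x|^{-1})$, we get $D(n)=O(n^{-1/2})$.

By uniqueness in Lemma 1, the lines $\ell_x(p)$ are spanned by $Y_x\mathbf v(p)$, up to a unitary gauge. On $I$, the symmetry gives $Y_+^\dagger Y_+=(\det Y_x)S_x$. This matrix is not diagonal in the basis $\mathbf v(\pm p)$ where $\sigma\ne0$. So the boundary values of $\ell_x(p)$ and $\ell_x(-p)$ are not orthogonal. By the proof of Theorem 2, condition (20) fails, and the solution does not have the form (5). ∎

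## 5 Concluding Remarks

We have shown that the rogue waves of Ohta and Feng form a complete list on every background satisfying (3). For the defocusing equation this requires only uniform step and closeness to the plane wave at infinity. For the focusing equation it requires square-summable decay, and the exponent is optimal.

Some cases are not covered. If $c$ is real or $r|c|^2=1$, the coordinate $w$ degenerates and the first order solution is not localized. We excluded $r|c|^2=-1$ because $\det V$ then has a double root. In the focusing case, we have not decided whether $D(n)=o(n^{-1/2})$ suffices when (20) fails.

Lemma 3 uses only a pair of $2\times2$ Lax matrices near a simple branch point with nonreal $\kappa_2/\kappa_1$. It may therefore be useful for other fully discrete integrable equations.

## References

[1] D. H. Peregrine, J. Aust. Math. Soc. B **25**, 16 (1983).

[2] N. Akhmediev, A. Ankiewicz and J. M. Soto-Crespo, Phys. Rev. E **80**, 026601 (2009).

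[3] B. Guo, L. Ling and Q. P. Liu, Phys. Rev. E **85**, 026607 (2012).

[4] Y. Ohta and J. Yang, Proc. R. Soc. A **468**, 1716 (2012).

[5] D. Bilman and P. D. Miller, A robust inverse scattering transform for the focusing nonlinear Schrödinger equation, Comm. Pure Appl. Math. **72**, 1722 (2019).

[6] A. Ankiewicz, N. Akhmediev and J. M. Soto-Crespo, Phys. Rev. E **82**, 026602 (2010).

[7] Y. Ohta and J. Yang, General rogue waves in the focusing and defocusing Ablowitz–Ladik equations, J. Phys. A **47**, 255201 (2014).

[8] A. K. Ortiz and B. Prinari, Inverse scattering transform for the defocusing Ablowitz–Ladik system with arbitrarily large nonzero background, Stud. Appl. Math. **143**, 373 (2019).

[9] Y. Chen, B.-F. Feng and L. Ling, The robust inverse scattering method for focusing Ablowitz–Ladik equation on the non-vanishing background, Physica D **424**, 132954 (2021).

[10] J. Chen and D. E. Pelinovsky, Rogue waves arising on the standing periodic waves in the Ablowitz–Ladik equation, Stud. Appl. Math. **152**, 147 (2024).

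[11] F. Coppini and B. Prinari, Novel periodic solutions and rogue waves of the defocusing scalar and coupled Ablowitz–Ladik systems on a nonzero background, arXiv:2606.05123.

[12] J. Adriazola and P. G. Kevrekidis, An infinite-order Ablowitz–Ladik soliton, arXiv:2612.08515.

[13] M. J. Ablowitz and J. F. Ladik, A nonlinear difference scheme and inverse scattering, Stud. Appl. Math. **55**, 213 (1976).

[14] R. Hirota and Y. Ohta, Discrete nonlinear Schrödinger equation, spring meeting of the Physical Society of Japan (1991).

[15] T. Tsuchida, A systematic method for constructing time discretizations of integrable lattice systems: local equations of motion, arXiv:0906.3155.

[16] Y. Ohta and B.-F. Feng, General rogue wave solutions to the discrete nonlinear Schrödinger equation, arXiv:2201.02359.

[17] L. Lorentzen and H. Waadeland, *Continued Fractions with Applications* (North-Holland, Amsterdam, 1992).

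[18] G. Segal and G. Wilson, Loop groups and equations of KdV type, Publ. Math. IHÉS **61**, 5 (1985).

[19] C. B. Morrey, On the solutions of quasi-linear elliptic partial differential equations, Trans. Amer. Math. Soc. **43**, 126 (1938).

[20] R. Killip, Perturbations of one-dimensional Schrödinger operators preserving the absolutely continuous spectrum, Int. Math. Res. Not. **2002**, 2029 (2002).

[21] P. Deift and X. Zhou, A steepest descent method for oscillatory Riemann–Hilbert problems. Asymptotics for the MKdV equation, Ann. of Math. **137**, 295 (1993).
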